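Claude

*Autonomous unpublished manuscript*

# SUPERPOSITIONS WITH SMOOTH OUTER FUNCTIONS

## 1. Introduction

Let $f$ be a real function on $[0,1]^n$ with $n\ge2$. We are concerned with the regularity of the functions of fewer variables from which $f$ can be built by composition and addition. Arnold [A-1957] and Kolmogorov [K-1957] solved the continuous form of Hilbert's thirteenth problem, and Kolmogorov's theorem writes every continuous $f$ as
$$f(x)=\sum_{k=1}^{2n+1}g_k\Big(\sum_{p=1}^n\phi_{kp}(x_p)\Big)$$
with continuous functions of one variable. The *inner functions* $\phi_{kp}$ are fixed once and for all. The *outer functions* $g_k$ carry the information on $f$.

Fridman [F-1967] showed that the inner functions may be taken Lipschitz (*cf.* also [Ka-1975]). By results of Vitushkin and Henkin [VH-1967], they cannot be taken $C^1$. For the outer functions, the classical result is an obstruction due to Vitushkin [V-1954]: if $n/s>m/r$, some $C^s$ function of $n$ variables is not a superposition of $C^r$ functions of $m$ variables.

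The converse question is whether the smoothness of $f$ can be passed on to the outer functions when this obstruction is absent. Their irregularity was a main objection of Girosi and Poggio [GP-1989] to the use of Kolmogorov's theorem. Schmidt-Hieber [S-2021] obtains a Hölder outer function on the Cantor set, but the inner function is discontinuous and the exponent stays below $1/n$ however smooth $f$ is. Lai and Shen [LS-2021] study the functions whose outer function happens to be Lipschitz, and leave their characterization open. The $C^2$ superpositions of [SCTW-2025] are only approximate. Liu and his coauthors [L-2024, §6] ask for a representation theorem with more than two layers, in which depth would be related to smoothness.

We show that, with one more layer, the outer functions can have any prescribed finite smoothness. *Let $n>m\ge1$ and $r\ge1$ be integers and let $s>rn/m+2(r-1)$. There are fixed Lipschitz maps $\phi_{kp}:[0,1]\to\mathbb R^m$ such that every $f\in C^s([0,1]^n)$ is exactly*
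$$f(x)=\sum_{i=1}^NG_i\Big(\sum_{k=1}^Ng_{ik}\Big(\sum_{p=1}^n\phi_{kp}(x_p)\Big)\Big)\tag{$*$}$$
*with $g_{ik}\in C^r(\mathbb R^m)$ and $G_i\in C^r(\mathbb R)$.* For $m=1$, only functions of one variable occur.

The condition $s\ge rn/m$ is necessary. So the threshold is sharp for $r=1$, and it is within $2(r-1)$ of the best one in general. In particular, Vitushkin's index $n/m$ is the exact threshold for superpositions of Lipschitz functions of $m$ variables. We also prove that $r=\infty$ is impossible, even for entire $f$. To our knowledge, no representation of all smooth functions with Lipschitz inner functions and $C^1$ outer functions was known before, for any number of layers.

The inner functions come from rectifiable curves, built by inserting small detours at rapidly decreasing scales. At each scale the equation is solved approximately on a whole neighbourhood of the graph of these curves, so that later detours do no harm. The functions $g_{ik}$ store local Taylor data, and the $G_i$ read them modulo a small period. This lets one finite family of functions serve all scales.

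Several ingredients have older sources. Labelling overlapping families of small cubes by sums of functions of one variable is Kolmogorov's idea. Rectifiable inner curves go back to Fridman and Kahane, and the fast iteration is of Nash's type [N-1956]. Stored Taylor data and periodic functions are used in [YZ-2020], for networks whose size grows with the precision.

## 2. Scales and construction of the inner functions

The numbers $n,m,r,s$ are as above, and $\sigma:=n/m>1$. Vectors carry the maximum norm $|\cdot|$, except multi-indices, for which $|\mu|$ is the sum of the entries. We write $\|g\|_l$ for the supremum of the absolute values of the partial derivatives of $g$ of order $\le l$. The first basis vector of $\mathbb R^m$ is $e_1$.

For a multiple $A\ge2$ of $m$, put
$$H=\sigma A+3,\quad B=rH+2,\quad L=B+1+\lceil\sigma(B+1-A)\rceil,\quad S=(r-1)B+rL+4 .$$
When $A\to\infty$, we have $L/B\to1+\sigma-1/r$, hence $S/B\to r\sigma+2(r-1)$. We fix $A$ such that $S\le s(B-2)$, and then set
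$$M=L+1,\quad d=MS+2,\quad T=60nd,\quad D=Td,\quad K=4D+1 .$$

Let $\kappa_1$ be a power of $1/2$ and let $\kappa_{j+1}=\kappa_j^M$. The scales of *level* $j$ are $\kappa=\kappa_j$ and
$$\tau=\kappa^T,\quad \Delta=\tau^A,\quad h=\tau^H,\quad P=\tau^B,\quad \lambda=\tau^L,\quad \rho=\tau^M .$$
They are decreasing powers of $1/2$, and their index $j$ is omitted when no confusion is possible. With $\rho_0:=\tau_1$, we have $\tau_j=\rho_{j-1}$. Moreover
$$h=\tau^3\Delta^\sigma,\quad P=\tau^2h^r,\quad \lambda\le\tau P(\tau P/\Delta)^\sigma,\quad \rho=\tau\lambda,\quad \tau^S=\tau^4P^{r-1}\lambda^r,\quad\kappa^D=\tau^d.\tag{1}$$

The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $n,m,r,s$. They never depend on $j$ or $\kappa_1$. *All the assertions of Sections 2 and 3 are made for $\kappa_1$ small enough.*

**Lemma 1.** *For every integer $N\ge1$ there are $v_1,\dots,v_n\in[0,1]^m$ such that $|\sum_pk_pv_p|\ge cN^{1-\sigma}$ for all $k\in\mathbb Z^n$ with $0<|k|\le N$.*

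*Proof.* For a given $k$, the families $(v_p)$ violating the inequality form a set of measure at most $(2cN^{1-\sigma}/|k|)^m$. Since $n>m$, the sum of the $|k|^{-m}$ is $O(N^{n-m})$. The total measure is thus $O(c^m)$, which is less than $1$ for small $c$. ∎

• *Walks and insertions*

Let $\mathcal R=\mathbb R^{5(m+4)}$. Its coordinates are divided into five *stations*, each of the form
$$(U,\alpha,\alpha',\beta,\beta')\in\mathbb R^m\times\mathbb R^4 .$$
A *walk of mesh $\rho'$ and speed $V$* is a continuous map $\gamma:[0,1]\to\mathcal R$ of the following kind. The interval $[0,1]$ is cut into $V/\rho'$ equal *steps*. At their ends all coordinates of $\gamma$ lie in $\rho'\mathbb Z$. On each step $\gamma$ is affine, and it either rests or changes one coordinate by $\pm\rho'$. Thus $\gamma$ is $V$-Lipschitz, and *at any time at most one coordinate is outside $\rho'\mathbb Z$*.

Suppose that $1\le V\le2$. Let $\rho',\delta,\varepsilon,\rho''$ be powers of $1/2$ with $\delta\le\rho'$ and $\rho''\le\varepsilon\delta$. Cut $[0,1]$ into $V/\delta$ equal closed intervals $I_1,I_2,\dots$. Each lies in one step and has length between $\delta/2$ and $\delta$. Suppose that we are given *offsets* $o_1,o_2,\dots$ in the lattice of mesh $\rho''$. Suppose also that for $i\ge2$ we are given a lattice path of length $\le\varepsilon\delta$ from $o_{i-1}$ to $o_i$, called a *transition*.

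The *insertion* with parameters $(\delta,\varepsilon,\rho'')$ is a new walk $\gamma(t^-)+o(t)$, defined on $I_i$ in two stages.

- For $\varepsilon\delta/\rho''$ steps, $t^-$ stays at the left end of $I_i$, while $o(t)$ runs through the transition and then rests at $o_i$. For $i=1$ it only rests.
- For $\delta/\rho''$ steps, $o(t)=o_i$ and $t^-$ runs affinely through $I_i$.

The new walk has mesh $\rho''$ and speed $(1+\varepsilon)V$. It differs from $\gamma$ by at most $\delta+\max|o|$.

For each $p\in\{1,\dots,n\}$ we construct walks $\gamma_{j,p}$ of mesh $\rho_j$. We start from $\gamma_{0,p}=0$ with speed $1$, and pass from $\gamma_{j-1,p}$ to $\gamma_{j,p}$ by two insertions. The speeds remain below $\prod_j(1+\tau_j)(1+\kappa_j)\le2$.

• *First insertion, with parameters $(\Delta,\tau,h)$*

Choose successively pairs $Z_i$ of stations such that $Z_i\cap Z_{i-1}=\emptyset$ and the stations of $Z_i$ do not move on the step containing $I_i$. This is possible because at most three stations are excluded each time. Take the $v_p$ of Lemma 1 for $N=2/\Delta$, and let $a_p(i)\in h\mathbb Z^m$ be within $h$ of $i\tau^2\Delta v_p$.

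To *open* a station means to make three successive changes in its offset: add $h$ to $\alpha$, add $h$ to $\alpha'$, and add $-he_1$ to $U$. To *close* it means to undo these changes in reverse order.

The offset $o_1$ is obtained from $0$ by setting all five $U$ equal to $a_p(1)$ and opening the stations of $Z_1$. The transition from $o_{i-1}$ to $o_i$ has three parts:

1. bring the offset $U$ of the three stations outside $Z_{i-1}$ to $a_p(i)$;
2. open the stations of $Z_i$;
3. close the stations of $Z_{i-1}$.

The offsets moved in the first part start from $a_p(i-1)$ or $a_p(i-2)$. Hence the transition has length $O(\tau^2\Delta)\le\tau\Delta$.

A station of $Z_i$ is *engaged with index $i$* from the beginning of its opening to the end of its closing. This period lies in $I_i\cup I_{i+1}$, and during it $t^-\in I_i$. So during this period the coordinates of the station in $\gamma_{j-1,p}(t^-)$ are constant and lie in $\tau\mathbb Z$. On every step of the resulting *intermediate walk*, at least two stations are fully open.

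• *Second insertion, with parameters $(\kappa P,\kappa,\rho)$*

Call the new intervals $J_k$. Choose successively a station $q(k)\ne q(k-1)$ that is fully open on the step containing $J_k$. Take the vectors $v'_p$ of Lemma 1 for $N'=4\Delta/(\kappa P)$. Let $\bar k\in[0,N')$ be the residue of $k$ modulo $N'$, and let $b_p(k)\in\rho\mathbb Z^m$ be within $\rho$ of $\kappa^3P\,\bar k\,v'_p/N'$.

The offset $o_k$ is $(b_p(k),0,0,\kappa^3P,\kappa^3P)$ in the station $q(k)$, and $0$ in the others. The transition first moves $U$, then $\beta$, then $\beta'$ in the station $q(k)$. It then undoes the corresponding moves of the station $q(k-1)$, in reverse order. Its length is $O(\kappa^3P)\le\kappa^2P$.

Fix a station. Let $X_i$ be the set of times $t$ such that, in the intermediate walk, this station is engaged with index $i$ at time $t^-$. For those $k$ such that $q(k)$ is this station, let $Y_k$ be the period from the end of its move of $U$ to the beginning of the undoing of that move. On $Y_k$ we have $t^-\in J_k$, so $Y_k$ lies in some $X_i$. The $X_i$ are disjoint intervals of length $\le3\Delta$. The $Y_k$ are disjoint intervals of length $\le2\kappa P$.

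A *type* is a choice $\mathbf q=(q_1,\dots,q_n)$ of one station for each $p$. Taking the intervals of the station $q_p$ in the $p$-th factor, we obtain *coarse cells* $X=\prod_pX_{i_p}$ and *fine cells* $Y=\prod_pY_{k_p}$ of type $\mathbf q$. For $Y\subset X$ we put
$$u_X=\sum_pa_p(i_p)-nhe_1,\qquad u_Y=u_X+\sum_pb_p(k_p).$$

**Proposition 1.** *The walks $\gamma_{j,p}$ are $2$-Lipschitz and $|\gamma_{j,p}-\gamma_{j-1,p}|=O(\tau^2)$. The coordinates of each station of $\gamma_{j,p}$ have properties i)–iv) below, and v), vi) also hold.*

*i) Outside the $X_i$, one of $\alpha,\alpha'$ lies in $\tau\mathbb Z$.*

*ii) On $X_i$ we have, modulo $\tau$,*
$$U\equiv a_p(i)-\eta e_1+O(\kappa^3P),\qquad\alpha\equiv\eta',\qquad\alpha'\equiv\eta'',$$
*where $\eta,\eta',\eta''\in[0,h]$, and $\eta'=\eta''=h$ whenever $\eta>0$.*

*iii) Outside the $Y_k$, one of $\beta,\beta'$ lies in $P\mathbb Z$.*

*iv) On $Y_k\subset X_i$ we have $(U,\alpha,\alpha')=\xi_i+(b_p(k),0,0)$. Here $\xi_i\in h\mathbb Z^{m+2}$ does not depend on $k$, and $\xi_i\equiv(a_p(i)-he_1,h,h)$ modulo $\tau$.*

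*v) At any time, some station of $\gamma_{j,p}$ satisfies $\beta\equiv\beta'\equiv\kappa^3P$ modulo $P$.*

*vi) For a given type, the $u_X$ are $O(\tau^2)$ and their mutual distances are at least $h/\kappa$. The $u_Y$ with $Y\subset X$ are within $O(\kappa^3P)$ of $u_X$, and their mutual distances are at least $2\lambda$.*

*Proof.* All offsets are $O(\tau^2)$ and $\Delta\le\tau^2$, which gives the first assertion.

In i) the offsets of $\alpha,\alpha'$ vanish, so these are two coordinates of a walk of mesh $\tau$. In iii), $\beta,\beta'$ are likewise two coordinates of the intermediate walk, whose mesh $h$ is a multiple of $P$. Properties ii) and iv) restate the construction. In v), for $t\in J_k$, one of the stations $q(k-1),q(k)$ has its full second offset. It is engaged at time $t^-$, so it has the required property.

By Lemma 1 and (1), the distances between the $u_X$ are at least
$$c\tau^2\Delta^\sigma-2nh=(c/\tau-2n)h\ge h/\kappa .$$
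A period of engagement contains at most $N'$ intervals $J_k$, and they are consecutive. So the $Y_k\subset X_i$ have distinct residues $\bar k$. The distances between the $u_Y$ are therefore at least
$$c\kappa^3PN'^{-\sigma}-2n\rho\ge c\kappa^3\lambda/\tau-2n\rho\ge2\lambda .\qquad∎$$

The walks $\gamma_{j,p}$ converge to a $2$-Lipschitz curve $\gamma_p$. Write $z=(x,R_1,\dots,R_n)\in\mathbb R^n\times\mathcal R^n$ and put
$$\Gamma_j(x)=\big(x,\gamma_{j,1}(x_1),\dots,\gamma_{j,n}(x_n)\big),\qquad\Gamma(x)=\big(x,\gamma_1(x_1),\dots,\gamma_n(x_n)\big).$$
Let $\Omega_j$ be the closed $\rho_j$-neighbourhood of $\Gamma_j([0,1]^n)$. It lies in $\{|z|\le2\}$. Since $\rho_{j-1}=\tau_j$, Proposition 1 gives two facts:

- $\Omega_{j-1}$ contains the $P_j$-neighbourhood of $\Gamma_j([0,1]^n)$;
- every $\Omega_j$ contains $\Gamma([0,1]^n)$.

## 3. Construction of the outer functions

Trigonometric polynomials are real and have period $1$ in each variable. Since $\sin2\pi t$ is a local coordinate at $0$, every polynomial of degree $<D$ is the Taylor polynomial at $0$ of a trigonometric polynomial of degree $\le D$ in each variable. The latter can be chosen to depend linearly on the former. In particular we fix a trigonometric polynomial $\Lambda$ of one variable such that
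$$\Lambda(t)=t+O(t^D).$$
We also fix a basis $\mathcal B$ of the trigonometric polynomials in $z$ of degree $\le D$ in each variable.

Given a type $\mathbf q$, let $(U_p,\alpha_p,\alpha_p',\beta_p,\beta'_p)$ be the station $q_p$ of $R_p$. Put $u=\sum_pU_p$ and $\xi=(U_p,\alpha_p,\alpha'_p)_{1\le p\le n}$. For a function $g$ on $\mathbb R^m$, define
$$[g](\xi)=\sum_{\iota,\iota'\in\{0,\dots,d\}^n}(-1)^{|\iota|+|\iota'|}\prod_p\binom d{\iota_p}\binom d{\iota'_p}\ g\big(u+(\iota\cdot\alpha+\iota'\cdot\alpha')e_1\big).$$
Up to sign, this is the result of applying to $g$ a difference of order $d$ for each of the $2n$ increments $\alpha_pe_1,\alpha'_pe_1$.

A *block* of type $\mathbf q$ is a function of $z$ of the form
$$\Psi(z,[g])+\sum_{|\nu|<D}z^\nu\,[g^*_\nu],\qquad\text{with}\quad\Psi(z,w)=\sum_\ell G_\ell\big(\ell\cdot(z,w)\big).\tag{2}$$
Here $g=(g_{\psi,\mu})$ is a vector of functions on $\mathbb R^m$. It is indexed by $\psi\in\mathcal B$ and by the multi-indices $\mu$ in the variables $\xi$ with $|\mu|<D$. The vector $w$ is indexed in the same way. The $\ell$ range over a finite set of integer vectors, which depends only on $n,m,r,s$ and is specified in Step 5 below.

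We call the $g_{\psi,\mu}$, $g^*_\nu$ and $G_\ell$ the *components* of the block. We consider sums $\Phi$ of $5^nK$ blocks, one for each type and each class modulo $K$.

**Proposition 2.** *Let $f_j$, $j\ge1$, be smooth functions on $\mathbb R^n$ such that*
$$\|f_j\|_0\le\tau_j^S,\qquad\|f_j\|_D\le(\tau_j/P_j)^D .$$
*Then there is a sum $\Phi$ as above, whose components are of class $C^r$ with $\|\cdot\|_r\le1$, such that $\sum_jf_j=\Phi\circ\Gamma$ on $[0,1]^n$.*

*Proof.* Start from $\Phi_0=0$, with zero components. We obtain $\Phi_j$ from $\Phi_{j-1}$ by adding smooth increments $\hat g,\hat g^*,\hat G_\ell$ to the components of the $5^n$ blocks of class $j$ modulo $K$. We require the following two conditions.

$(a_j)$ Each increment satisfies $\|\cdot\|_r\le\tau^{1/2}$. It also satisfies $\|\cdot\|_l\le\tau^{1/2}\rho^{-l}$ for $l\le2D$ in the case of $\hat g$ and $\hat G_\ell$, and for $l\le D$ in the case of $\hat g^*$.

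$(b_j)$ $|f_1+\dots+f_j-\Phi_j|\le\rho^S$ on $\Omega_j$.

These conditions prove the proposition. Indeed, the components converge in $C^r$ by $(a_j)$, and we may pass to the limit in $(b_j)$ on $\Gamma([0,1]^n)$.

Assume that the conditions hold up to level $j-1$. The components of $\Phi_{j-1}$ then satisfy $\|\cdot\|_l\le\tau^{-l}$ for $l\le D$. By the chain rule, the derivatives of $\Phi_{j-1}$ of order $D$ are $O(\tau^{-2D})$ on $\{|z|\le2\}$. Since $P\le\tau^3$, the function
$$E=f_1+\dots+f_j-\Phi_{j-1}$$
is bounded by $2\tau^S$ on $\Omega_{j-1}$, and its derivatives of order $D$ are $O((\tau/P)^D)$ there.

Fix a type $\mathbf q$, and consider the block (2) of this type and of class $j$. Put $W=[g]$. This block is zero or was last changed at level $j-K$. In the second case, $\tau=\rho_{j-K}^{M^{K-1}}$ gives $\rho_{j-K}^{-4D}\le1/\tau$. Consequently, in both cases,
$$\|W\|_1=O(\tau_1^{1/2}),\qquad\|W\|_{2D}=O(1/\tau),\qquad\|\Theta\|_{2D}=O(1/\tau),\tag{3}$$
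where
$$\Theta(z,t):=\Psi\big(z,W(\xi)+t\big)-\Psi\big(z,W(\xi)\big).$$

• *Step 1. Local data*

For each fine cell $Y$ choose $z_Y\in\Gamma_j(Y)$. On $|y|\le1$, the function $E(z_Y+Py)$ differs by $O(\tau^D)$ from its Taylor polynomial of degree $<D$. This polynomial is therefore $O(\tau^S)$ on $|y|\le1$, and so are its coefficients.

Replace it by a trigonometric polynomial with the same Taylor polynomial, and translate the variable. Since $\kappa^D=\tau^d$, we obtain numbers $c_{Y,\psi}=O(\tau^S)$ such that
$$E(z)=\sum_{\psi\in\mathcal B}c_{Y,\psi}\,\psi(z/P)+O(\tau^d)\qquad\text{for }|z-z_Y|\le5\kappa P.\tag{4}$$

• *Step 2. Reading modulo $P$*

Define
$$\Xi_\psi(\xi,w)=\sum_{|\mu|<D}\Lambda(w_{\psi,\mu}/P)\,\Lambda(\xi/P)^\mu ,$$
where $\Lambda$ acts on each coordinate of $\xi/P$. For a coarse cell $X$, let $\xi_X=(\xi_{i_p})_p$ be given by Proposition 1, iv). Its coordinates lie in $P\mathbb Z$.

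We claim that there are numbers $t_{X,\psi,\mu}\in[0,P)$ with the following property. If $|\xi-\xi_X|\le\kappa P$, if $|\epsilon|\le\kappa$, and if
$$w_{\psi,\mu}=W_{\psi,\mu}(\xi)+t_{X,\psi,\mu}+\delta_{\mu0}P\epsilon\quad\text{for all }\mu ,$$
then
$$\Xi_\psi(\xi,w)=\epsilon+O(\tau^d).\tag{5}$$
In other words, the constants $t_{X,\psi,\mu}$ make the earlier levels invisible to $\Xi_\psi$.

To prove this, fix $X$ and $\psi$, and put
$$\zeta_\mu(y)=\big(W_{\psi,\mu}(\xi_X+Py)-W_{\psi,\mu}(\xi_X)\big)/P .$$
These functions vanish at $0$. By (3), their derivatives of order $\le D$ are $O(\tau_1^{1/2})$ on $|y|\le1$. Consider
$$F(y)=\sum_{|\mu|<D}\Lambda\big(\theta_\mu+\zeta_\mu(y)\big)\,y^\mu$$
with real parameters $\theta_\mu$. The Taylor coefficient of $y^\mu$ in $F$ is $\Lambda(\theta_\mu)$ plus terms that involve only the $\theta_{\mu'}$ with $|\mu'|<|\mu|$. Each of these terms contains a derivative of some $\zeta_{\mu'}$, so they are $O(\tau_1^{1/2})$ uniformly in the parameters.

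The image of $\Lambda$ contains a neighbourhood of $0$. We can thus take $\theta_0=0$ and choose the other $\theta_\mu$, by induction on $|\mu|$, so that $F(y)=O(|y|^D)$. Let
$$t_{X,\psi,\mu}\equiv P\theta_\mu-W_{\psi,\mu}(\xi_X)\pmod P .$$

Now put $y=(\xi-\xi_X)/P$, so that $|y|\le\kappa$. We have $\Lambda(\xi/P)^\mu=y^\mu+O(\kappa^D)$. Since $|\zeta_0(y)|\le\kappa$, we also have
$$\Lambda(\zeta_0(y)+\epsilon)=\Lambda(\zeta_0(y))+\epsilon+O(\kappa^D).$$
Hence $\Xi_\psi=F(y)+\epsilon+O(\kappa^D)$, which is (5).

• *Step 3. The increment $\hat g$*

Fix a smooth function $\Pi$ on $\mathbb R^m$, equal to $1$ for $|u|\le1/4$ and to $0$ for $|u|\ge1/2$. Put $\omega=\tau^2P^r$. Let $\hat g_{\psi,\mu}$ be the $\tau\mathbb Z^m$-periodic function obtained by summing the translates of
$$\sum_X\Big(t_{X,\psi,\mu}\,\Pi\Big(\frac{u-u_X}h\Big)+\delta_{\mu0}\,\frac P\omega\sum_{Y\subset X}c_{Y,\psi}\,\Pi\Big(\frac{u-u_Y}\lambda\Big)\Big).$$
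By Proposition 1, vi), its support lies in the balls of radius $h/2$ about the points $u_X+\tau\mathbb Z^m$. These balls are disjoint, and so are the supports of the terms indexed by $Y$.

By (1) we have $P=\tau^2h^r$ and $P\tau^S/\omega=\tau^2\lambda^r$. Therefore
$$\|\hat g\|_r=O(\tau^2),\qquad\|\hat g\|_l=O(\tau^2\lambda^{-l})\quad(l\le2D).\tag{6}$$

• *Step 4. The increment $\hat g^*$*

Adding $\hat g$ to $g$ changes the value of the old function $\Psi$ by $\Theta(z,[\hat g])$. The increment $\hat g^*$ will cancel this change.

For each coarse cell $X$ choose $z_X\in\Gamma_j(X)$. Take the Taylor polynomial of $\Theta$ in $z$ at $z_X$, of degree $<D$, and expand it in the monomials $z^\nu$. By (3), and since $\Delta^D/\tau\le\tau^d$,
$$\Theta(z,t)=\sum_{|\nu|<D}\Theta_{X,\nu}(t)\,z^\nu+O(\tau^d)\qquad\text{for }|z-z_X|\le7\Delta,\tag{7}$$
uniformly in $t$. Here $\Theta_{X,\nu}(0)=0$ and $\|\Theta_{X,\nu}\|_D=O(1/\tau)$.

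Put $\hat g^*_\nu=-\Theta_{X,\nu}\circ\hat g$ on the balls of radius $h$ about $u_X+\tau\mathbb Z^m$, and $\hat g^*_\nu=0$ elsewhere. This function is smooth and periodic, and it vanishes wherever $\hat g$ does. The chain rule and (6) give
$$\|\hat g^*\|_r=O(\tau),\qquad\|\hat g^*\|_l=O(\tau\lambda^{-l})\quad(l\le D).\tag{8}$$

• *Step 5. The increment $\hat\Psi$*

Fix a polynomial $Q$ of degree $<2d$ with $Q(t)=O(t^d)$ at $0$ and $Q(t)=1+O((t-1)^d)$ at $1$. Using the coordinates $\beta,\beta'$ of the station $q$ of $R_p$, put
$$\chi_{p,q}=Q\Big(\frac{\sin(2\pi\beta/P)}{\sin(2\pi\kappa^3)}\Big)\,Q\Big(\frac{\sin(2\pi\beta'/P)}{\sin(2\pi\kappa^3)}\Big),\qquad
\chi_{\mathbf q}=\prod_{p=1}^n\Big(\chi_{p,q_p}\prod_{q<q_p}(1-\chi_{p,q})\Big).$$
Each factor $Q$ is $O(\kappa^{-6d})$, and at most $10n$ of them are involved. So $\chi_{\mathbf q}$ and all its partial products are $O(\kappa^{-T})=O(1/\tau)$.

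Let $z\in\Omega_j$, and choose $x^0\in[0,1]^n$ with $|z-\Gamma_j(x^0)|\le\rho$. Replacing $\Gamma_j(x^0)$ by $z$ changes each argument of $Q$ by $O(\rho/\kappa^3P)=O(\tau)$. Thus Proposition 1, iii) gives
$$\chi_{\mathbf q}(z)=O(\tau^{d-1})\quad\text{unless }x^0\text{ lies in a fine cell of type }\mathbf q.\tag{9}$$
In the same way, Proposition 1, v) gives
$$\sum_{\mathbf q}\chi_{\mathbf q}(z)=\prod_p\Big(1-\prod_q(1-\chi_{p,q})\Big)=1+O(\tau^{d-1}).\tag{10}$$

We define
$$\hat\Psi(z,w)=\omega\,\chi_{\mathbf q}(z)\sum_{\psi\in\mathcal B}\psi(z/P)\,\Xi_\psi(\xi,w).$$
This is a trigonometric polynomial in $(z,w)/P$. Its degree is bounded in terms of $n,m,r,s$, and its coefficients are $O(\omega/\tau)$. The vectors $\ell$ in (2) are all the integer vectors allowed by this bound on the degree. Then $\hat\Psi=\sum_\ell\hat G_\ell(\ell\cdot(z,w))$, where each $\hat G_\ell$ is a combination of $\cos(2\pi t/P)$ and $\sin(2\pi t/P)$. Hence
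$$\|\hat G_\ell\|_l=O(\tau P^{r-l})\qquad(l\le2D).$$
Together with (6) and (8), this proves $(a_j)$.

• *Step 6. Proof of $(b_j)$*

Keep $z\in\Omega_j$ and $x^0$ as above. The new block minus the old one is $D_1+D_2$, where
$$D_1=\Theta(z,[\hat g])+\sum_\nu z^\nu[\hat g^*_\nu],\qquad D_2=\hat\Psi(z,W+[\hat g]).$$

*We first show that $D_1=O(\tau^{d-1})$.* Suppose that $x^0$ lies in no coarse cell of type $\mathbf q$. By Proposition 1, i), one of the $\alpha_p,\alpha'_p$ is within $\rho$ of $\tau\mathbb Z$. The increments are periodic, so the corresponding difference of order $d$ may be taken with a step of size $\le\rho$. By (6) and (8), both $[\hat g]$ and $[\hat g^*]$ are $O((\rho/\lambda)^d)=O(\tau^d)$. The estimate then follows from (3), since $\Theta(z,0)=0$.

Suppose now that $x^0$ lies in a coarse cell $X$. By Proposition 1, ii), the point at which $\hat g$ is evaluated in the term $(\iota,\iota')$ of $[\hat g]$ is congruent modulo $\tau$ to
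$$u_X+e_1\sum_p\big(h-\eta_p+\iota_p\eta'_p+\iota'_p\eta''_p\big)+O(\kappa^3P).$$
Each summand is nonnegative and $O(h)$. If $(\iota_p,\iota'_p)\ne(0,0)$, the $p$-th summand is at least $h$, because either $\eta_p=0$ or $\eta'_p=\eta''_p=h$.

The other centres are at distance at least $h/\kappa$ from $u_X$. So all terms with $(\iota,\iota')\ne(0,0)$ vanish, and the same holds for $\hat g^*$. We obtain
$$[\hat g]=\hat g(u),\qquad[\hat g^*_\nu]=-\Theta_{X,\nu}(\hat g(u)).\tag{11}$$
As $|z-z_X|\le7\Delta$, formula (7) gives $D_1=O(\tau^d)$.

*We next show that $D_2=\chi_{\mathbf q}E+O(\tau^{d-1})$.* If $x^0$ lies in no fine cell of type $\mathbf q$, both $D_2$ and $\chi_{\mathbf q}E$ are $O(\tau^{d-1})$ by (9).

Suppose that $x^0\in Y\subset X$. By Proposition 1, iv), we have $|\xi-\xi_X|\le\kappa P$, and $u\equiv u_Y+O(\rho)$ modulo $\tau$. Thus (11) gives
$$[\hat g_{\psi,\mu}]=t_{X,\psi,\mu}+\delta_{\mu0}P\,c_{Y,\psi}/\omega .$$
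Here $c_{Y,\psi}/\omega=O(\tau^2\lambda^r/P)=O(\tau^3)$, so (5) applies with $\epsilon=c_{Y,\psi}/\omega$. Since $|z-z_Y|\le5\kappa P$, formula (4) applies as well. Hence
$$D_2=\chi_{\mathbf q}(z)\Big(\sum_\psi c_{Y,\psi}\,\psi(z/P)+O(\tau^d)\Big)=\chi_{\mathbf q}(z)E(z)+O(\tau^{d-1}).$$

Summing over the types and using (10), we find $\Phi_j-\Phi_{j-1}=E+O(\tau^{d-1})$ on $\Omega_j$. Finally $\tau^{d-1}=\tau\rho^S$, so the error is at most $\rho^S$. This is $(b_j)$. ∎

## 4. The superposition theorem

As usual, $C^s$ consists of the functions whose derivatives of order $\lfloor s\rfloor$ are continuous and, if $s$ is not an integer, Hölder with exponent $s-\lfloor s\rfloor$.

**Theorem 1.** *Let $n>m\ge1$ and $r\ge1$ be integers, and let $s>rn/m+2(r-1)$. There exist an integer $N$ and Lipschitz maps $\phi_{kp}:[0,1]\to\mathbb R^m$, for $1\le k\le N$ and $1\le p\le n$, with the following property. Every $f\in C^s([0,1]^n)$ has a representation $(*)$ with $g_{ik}\in C^r(\mathbb R^m)$ and $G_i\in C^r(\mathbb R)$. Moreover one can take $\|g_{ik}\|_r\le C$ and $\|G_i\|_r\le C\|f\|_{C^s}$.*

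*Proof.* Fix an integer $k_*\ge B$ such that Sections 2 and 3 apply to every $\kappa_1=2^{-k}$ with $k\ge k_*$. Let
$$\mathcal K=\{k_0M^{j-1}\ ;\ k_*\le k_0<Mk_*,\ j\ge1\},$$
where $k_0$ and $j$ are integers. Each element of $\mathcal K$ determines $k_0$ and $j$. The ratio of two consecutive elements is at most $1+1/k_*$. For $k\in\mathcal K$, put $\tau(k)=2^{-Tk}$ and $t_k=\tau(k)^{B-1}$.

Extend $f$ to $\mathbb R^n$ with $C^s$ norm $O(\|f\|_{C^s})$. Let $f^{(t)}$ be its convolution at scale $t\le1$ with a fixed smooth compactly supported kernel, of integral $1$ and with vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Taylor's formula and differentiation of the kernel give
$$\|f-f^{(t)}\|_0\le Ct^s\|f\|_{C^s},\qquad\|f^{(t)}\|_D\le Ct^{-D}\|f\|_{C^s}.$$

Put $F_{k_*}=f^{(t_{k_*})}$. For the other $k\in\mathcal K$, put $F_k=f^{(t_k)}-f^{(t_{k'})}$, where $k'$ is the predecessor of $k$. Then $f=\sum_kF_k$. Since $k_*\ge B$, we have $t_{k'}\le\tau(k)^{B-2}$. Recall also that $s(B-2)\ge S$. So, after multiplying $f$ by $c/\|f\|_{C^s}$ with $c$ small, we have for all $k\in\mathcal K$
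$$\|F_k\|_0\le\tau(k)^S,\qquad\|F_k\|_D\le\tau(k)^{-(B-1)D}.$$

For each of the finitely many $k_0$, Proposition 2 applies with $\kappa_1=2^{-k_0}$ to the sequence $f_j=F_{k_0M^{j-1}}$. Thus $f$ is a sum of a fixed number of blocks, each evaluated on a Lipschitz graph $\Gamma$ that does not depend on $f$.

It remains to put these blocks in the form $(*)$. In the definition of $[g]$, each argument of $g$ has the form $\sum_p\phi_{kp}(x_p)$, with $\phi_{kp}$ Lipschitz and independent of $f$. Each coordinate of $\Gamma(x)$ is the first coordinate of such a sum. Hence every linear combination of the coordinates of $\Gamma(x)$, the $[g_{\psi,\mu}]$ and the $[g_\nu^*]$ has the form $\sum_kg_{ik}(\sum_p\phi_{kp}(x_p))$.

This settles the terms $G_\ell$. The remaining terms form a fixed polynomial in $z$ and the $[g^*_\nu]$, and every polynomial is a finite sum of polynomials of one variable composed with linear forms. All arguments stay in fixed bounded sets, outside which we cut off the linear and polynomial functions. Finally, we undo the normalization of $f$ by rescaling the $G_i$. ∎

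**Remark 1.** If $f$ is $C^\infty$, the theorem applies for every $r$, already with $m=1$. The number $N$ and the inner functions depend on $r$, and the value of $N$ given by the proof is very large.

## 5. Optimality and questions

A *superposition of functions of $m$ variables* means a finite composition of such functions and additions. The $\varepsilon$-entropy of a set of functions is the logarithm of the least number of sets of uniform diameter $\le2\varepsilon$ that cover it. We recall the following estimate from [KT-1959].

**Theorem 0.** *For $s>0$, the $\varepsilon$-entropy of a ball of $C^s([0,1]^n)$ lies between two positive multiples of $\varepsilon^{-n/s}$ as $\varepsilon\to0$. For a ball of Lipschitz functions, the same holds with $s=1$.*

Part a) below is Vitushkin's obstruction, with its classical proof by entropy. Part b) extends to Lipschitz inner functions the counting argument of Hilbert and Ostrowski (*cf.* [O-1920]).

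**Theorem 2.** *Let $n>m\ge1$.*

*a) Let $0<s<rn/m$, and fix finitely many Lipschitz functions $\phi(x_p)$. Some $f\in C^s([0,1]^n)$ is not a superposition of $C^r$ functions of $m$ variables evaluated at them. If $s<n/m$, some $f\in C^s([0,1]^n)$ is not a superposition of Lipschitz functions of $m$ variables.*

*b) Some real entire function $f$ has no representation $f(x)=\Phi(\phi_1(x_1),\dots,\phi_n(x_n))$ on $[0,1]^n$ in which the $\phi_p$ are Lipschitz vector-valued maps and $\Phi$ is a superposition of functions in $C^\infty(\mathbb R^m)$. This holds even if the $\phi_p$ may depend on $f$.*

*Proof.* a) Fix the scheme of the superposition and an integer $b$. Consider the superpositions whose intermediate values lie in $[-b,b]$ and whose constituents have $C^r$ norm $\le b$ on $[-b,b]^m$. They depend in a Lipschitz way on their constituents, for the uniform norm. By Theorem 0, they form a set of $\varepsilon$-entropy $O(\varepsilon^{-m/r})$.

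Since $m/r<n/s$, the uniform closure of this set contains no ball of $C^s$. There are countably many schemes and values of $b$, so Baire's theorem gives the result. The Lipschitz case is identical.

b) Take $f$ entire with real Taylor coefficients at $0$ that are algebraically independent over $\mathbb Q$. Suppose that it has such a representation.

For each $p$, consider the pairs formed by an open interval $I_p\subset[0,1]$ and a smooth submanifold $V_p$ containing the graph of $\phi_p$ over $I_p$. Choose a pair with $\dim V_p$ minimal. If a smooth function on $V_p$ vanishes on this graph, so does its differential. Otherwise its zero set would be, near some point of the graph, a submanifold of smaller dimension containing the graph over a subinterval.

It follows that the smooth functions on $V=\prod_pV_p$ that vanish on the product of the graphs are stable under smooth vector fields on $V$. They therefore vanish to infinite order on that product. This applies to $\Phi-f$.

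For almost every $x^0\in\prod_pI_p$, each $\phi_p$ is differentiable at $x_p^0$. The coordinate $x_p$ is then a submersion on $V_p$ at $(x^0_p,\phi_p(x_p^0))$. So it has a smooth local section $t\mapsto(t,\tilde\phi_p(t))$ through this point. Hence $f$ has the same Taylor series at $x^0$ as the smooth superposition $\Phi(\tilde\phi_1,\dots,\tilde\phi_n)$.

By the chain rule, the $\binom{l+n}n$ derivatives of $f$ of order $\le l$ at $x^0$ are polynomials with integer coefficients in $O(l^m)$ real numbers, where the constant depends on the scheme. For large $l$, they thus satisfy a nontrivial polynomial relation over $\mathbb Q$.

There are countably many such relations, so one of them holds on a set of positive measure. By analyticity it holds everywhere. At $0$ this is a contradiction. ∎

Taking $r=1$ in Theorem 1 and using Theorem 2, a), we obtain the converse of Vitushkin's theorem for Lipschitz superpositions.

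**Corollary.** *Let $n>m\ge1$. If $s>n/m$, every function in $C^s([0,1]^n)$ is a superposition of Lipschitz functions of $m$ variables. This is false if $s<n/m$.*

**Examples and questions.**

1. Hilbert's problem corresponds to $n=3$ and $m=2$, where the threshold in the Corollary is $3/2$. Every $C^2$ function of three variables on a cube is a superposition of Lipschitz functions of two variables, while some $C^1$ function is not.

2. For $m=1$ and $r=2$, every function of class $C^{2n+3}$ has a representation $(*)$ in which all the functions depending on $f$ are $C^2$ functions of one variable.

3. The endpoint $s=n/m$ for $r=1$ is not settled here. Neither is the range $rn/m\le s\le rn/m+2(r-1)$ for $r\ge2$. We also do not decide whether two layers can give $C^r$ outer functions, or what happens when the inner functions are required to be $C^1$ as well. The latter is Kolmogorov's problem, discussed in [VH-1967] and [V-2004].
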